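\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{On the classification of massive higher spin\\ cubic interactions in $d=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify covariant cubic vertices for massive fields of arbitrary spins interacting with each other and with massless or partially massless Chern--Simons fields in three dimensions. Three massive fields always have exactly one vertex. Two massive fields and one gauge field have at most one vertex in $(A)dS_3$. We find exactly when it exists and give it, together with the unfolded equations, in closed form. One massive field and two gauge fields have no vertex. We also treat flat space and establish the relation with the light-cone classification.
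\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\tableofcontents

\section{Introduction}

Cubic vertices for massless higher spins in three dimensions are well understood, both in the metric-like \cite{Mkr17,KM18,KPM26} and in the frame-like \cite{GMS20,Zin21} formalism. For massive fields a complete list is available in flat space in the light-cone formalism \cite{Met20} (see also \cite{STT20}), which does not see massless higher spins. The couplings of massive spins 0 and 1/2 to all massless spins are also known \cite{PV98,SSS24}.

A covariant analysis for massive higher spins in $AdS_3$ was carried out by Zinoviev \cite{Zin21}. For spins obeying the strict triangular inequality he constructed a vertex for three massive fields and a vertex for two massive fields and a massless one. The latter requires
$$
M_1 - M_2 = (s_1-s_2)\lambda .
$$
He reduced the corresponding unfolded equations to recurrence relations and solved them for massless spins up to 3. The coupling to massless spin 2 in flat space was studied further in \cite{Zin22}. There the complete covariant list of massive vertices, and its relation with \cite{Met20}, is named as an open problem.

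Here we obtain the complete list, for bosons and fermions of all spins.
\begin{itemize}
\item Three massive fields have exactly one vertex, for any spins, masses and cosmological constant. No triangular inequality is needed. In flat space this is the vertex of \cite{Met20}. At the special masses where \cite{Met20} has two vertices, only one combination has a local covariant form.
\item Two massive fields and a massless spin-$s_3$ field of one chirality have a vertex in $(A)dS_3$ if and only if
$$
M_1 - \epsilon M_2 = (s_1-\epsilon s_2)\lambda, \qquad |s_1-\epsilon s_2| < s_3
$$
for $\epsilon=+1$ or $\epsilon=-1$, and the vertex is unique. Thus the inequality $s_3<s_1+s_2$ is unnecessary, and there is a second branch. The same is done for partially massless gauge fields of any depth, and the unfolded equations are solved for all spins.
\item One massive field and two gauge fields have no vertex.
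\end{itemize}

Several of our tools are known. The link between unfolded equations for massive fields and representations of $so(2,2)$ was developed in \cite{BPSS14,KR18}. We use the realization of these representations by homogeneous functions \cite{GGV}. Our elementary operators are the supertransformations of \cite{BSZ16}, and taking their products is the idea of weight shifting \cite{KKS17,CH18}. Mass selection rules for partially massless fields in general dimension were found in \cite{JLT12}. Invariant trilinear forms for $SL(2,\mathbb C)$, including their uniqueness for irreducible representations, were studied in \cite{Oks73,Lok01}. We need a version with an explicit generator, valid for all masses and for $\lambda=0$, and we prove it directly.

Section 2 describes the free fields and formulates the problem. Section 3 treats three massive fields. We take this case first because it controls the case of two massive fields and one gauge field, which is the subject of Section 4. Section 5 deals with two gauge fields, and three appendices contain the calculations. All statements concern the cubic order only. For the propagating partially massless fields of maximal depth we count only the currents built from gauge invariant zero-forms.

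\noindent
{\bf Notation and conventions.} Multispinor conventions are those of \cite{Zin21,BSZ17}. Thus $\alpha(n)$ stands for $n$ symmetric indices, $e^{\alpha(2)}$ is the background frame, $E^{\alpha(2)}$ and $E$ are the basis two- and three-forms, $D$ is the Lorentz covariant derivative and $\Lambda=-\lambda^2$. Wedge signs are suppressed. We work over $\mathbb C$, so $dS_3$ corresponds to imaginary $\lambda$. The letter $s$ denotes the true spin, integer or half-integer. The three spins in a vertex have integer sum. Parity is not imposed, and the three fields are treated as distinct (for identical fields one projects on the appropriate symmetry). For commuting spinors we write
$$
\br{ab}=b^\alpha a_\alpha, \qquad \mm=\br{yu}, \qquad \dd = u_\alpha \frac{\partial}{\partial y_\alpha},
$$
where $y$ and $u$ are auxiliary. Note that $\mm$ and $\dd$ commute.

\section{Free fields}

\subsection{Massless and partially massless fields}

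By a gauge field of type $(n,\bar n)$ we mean a one-form $\Omega^{\alpha(n),\beta(\bar n)}$ with a Chern--Simons Lagrangian, gauge transformations $\delta\Omega={\cal D}\eta$ and equations ${\cal D}\Omega=0$, where
\begin{equation}
{\cal D}\Omega^{\alpha(n),\beta(\bar n)} = D\Omega^{\alpha(n),\beta(\bar n)}
+\frac{\lambda}{2} e^\alpha{}_\gamma \Omega^{\alpha(n-1)\gamma,\beta(\bar n)}
-\frac{\lambda}{2} e^\beta{}_\gamma \Omega^{\alpha(n),\beta(\bar n-1)\gamma}. \label{gauge}
\end{equation}
The types $(2s-2,0)$ and $(0,2s-2)$ are the two chiral components of massless spin $s$. The type $(2s-2-t,t)$ is a topological partially massless field of depth $t$ \cite{GMS20,Zin21}. A parameter with ${\cal D}\eta=0$ is called a Killing parameter. Its components span a finite-dimensional representation $F=F(n,\bar n)$ of the background isometry algebra.

\subsection{Massive fields}

A massive field with one helicity is described on-shell by gauge invariant zero-forms $W^{\alpha(2k)}$, $k=|s|,|s|+1,\dots$, which obey \cite{Zin15,BSZ16}
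\begin{equation}
0 = DW^{\alpha(2k)} + e_{\beta(2)}W^{\alpha(2k)\beta(2)} + \alpha_k e^\alpha{}_\beta W^{\alpha(2k-1)\beta} + \beta_k e^{\alpha(2)}W^{\alpha(2k-2)}, \label{unf}
\end{equation}
$$
\alpha_k=\frac{sM}{2k(k+1)}, \qquad \beta_k = -\frac{(k^2-s^2)(M^2-k^2\lambda^2)}{2k^2(4k^2-1)} .
$$
Terms without a corresponding tensor structure are absent. The equations are unchanged under $(s,M)\to(-s,-M)$. We take $s\ge0$, so that the sign of $M$ gives the helicity, and allow negative $s$ in intermediate steps.

Put $w_k(y)=W^{\alpha(2k)}y_\alpha\cdots y_\alpha$. Then (\ref{unf}) reads $Dw_k+P(e)w_k=0$, where $P(e)$ is obtained by the replacement $u^\alpha u^\beta\to e^{\alpha\beta}$ from
\begin{equation}
Pw_k = \frac{\dd^2 w_{k+1}}{(2k+1)(2k+2)} + \frac{sM}{2k(k+1)}\,\mm\dd\, w_k
- \frac{(k^2-s^2)(M^2-k^2\lambda^2)}{2k(2k+1)}\,\mm^2 w_{k-1}. \label{P}
\end{equation}
The Lorentz generators act as $Kw_k=\mm\dd\,w_k$. The components of all the $w_k$ span a module $A(s,M)$ of the isometry algebra generated by $K$ and $P$. It is the space of all derivatives of $W^{\alpha(2s)}$ that are independent on-shell.

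The values $M=\pm k\lambda$ with $k=s-1,s-2,\ldots\ge0$ are the massless and partially massless points. We call them exceptional, and call the field massive if $M$ is not exceptional. Spins 0 and 1/2 count as massive for every $M$.

We use only one property of the free Lagrangians \cite{BSZ12,BSZ14} of massive fields. After the Stueckelberg symmetries are fixed algebraically, the Lagrangian is $\frac12\varphi\,{\cal E}\varphi$, where $\varphi$ is a finite set of spin-tensors. The kinetic operator ${\cal E}$ has no Noether identities, and the derivatives of $\varphi$ modulo ${\cal E}\varphi=0$ form exactly $A(s,M)$. The argument is that of \cite{KhZ22}, and we repeat it for arbitrary $\lambda$ in Appendix A.

\subsection{Vertices and currents}

A cubic vertex is a Lorentz invariant three-form, trilinear in the fields, with constant coefficients and finitely many derivatives. Its free gauge variation must be a total derivative on-shell. The vertex is trivial if it is itself a total derivative on-shell, since then a field redefinition removes it. We always count vertices modulo trivial ones.

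Let $X$ be a module of local expressions on which $D=-P(e)$, with $P$ acting on products by the Leibniz rule. We denote by $H^p(X)$ the space of closed Lorentz invariant $p$-forms with coefficients in $X$, modulo exact ones. The symbol $\Hom$ denotes linear maps commuting with $K$ and $P$. With $A_a=A(s_a,M_a)$, the vertices for three massive fields form the space $H^3(A_1\otimes A_2\otimes A_3)$.

A vertex containing a gauge field can be integrated by parts to the form $\Omega J$, where $J$ is a two-form bilinear in the other fields. Gauge invariance means ${\cal D}J\approx0$. The vertex is trivial if and only if $J\approx{\cal D}Y$. Indeed, $\Omega\,{\cal D}Y$ is proportional to ${\cal D}\Omega$ up to a total derivative, and the converse follows by varying a trivial vertex with respect to $\Omega$. Contracting $J$ with a Killing parameter, we see that the vertices for two massive fields and one gauge field form the space $H^2(F\otimes A_1\otimes A_2)$.

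Let ${\cal P}$ be the module of all derivatives of an unconstrained field $\varphi$. For any module $B$, let $B_\varphi$ be the space of multiplets in $B$ with the Lorentz content of $\varphi$. The algebraic Poincar\'e lemma (see \cite{BBH00}) gives
\begin{equation}
H^p({\cal P}\otimes B)=0 \quad (p<3), \qquad H^3({\cal P}\otimes B)=B_\varphi . \label{poin}
\end{equation}
The first statement holds because, at the highest order in derivatives of $\varphi$, $D$ is the Koszul differential of a polynomial ring. The second is integration by parts.

For a massive field we have the exact sequence $0\to{\cal P}\xrightarrow{\cal E}{\cal P}\to A\to0$. Tensor it with $B$ and use (\ref{poin}) and the self-adjointness of ${\cal E}$. This gives $H^1(A\otimes B)=0$ and the exact sequence
\begin{equation}
0\to H^2(A\otimes B)\to B_\varphi\xrightarrow{\ {\cal E}\ }B_\varphi\to H^3(A\otimes B)\to0 .
\end{equation}
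A multiplet in $B$ that solves the field equations is the same as a homomorphism $A\to B$. So we have the following form of Noether's theorem.

\medskip\noindent
{\bf Lemma 1.} {\it Let $A$ be massive. Then $H^1(A\otimes B)=0$ and $H^2(A\otimes B)\cong\Hom(A,B)$, naturally in $B$. If every Lorentz spin occurs in $B$ finitely many times, then $\dim H^2(A\otimes B)=\dim H^3(A\otimes B)$.}

\section{Three massive fields}

\subsection{Cubic vertex}

In this subsection $M_a$ and $\lambda$ are arbitrary complex numbers, exceptional values included. Order the fields so that $s_1\ge s_2,s_3$, and represent $w_k(y)$ of the field $a$ by $\br{yz_a}^{2k}$. A basis of Lorentz scalars in $A_1\otimes A_2\otimes A_3$ is
\begin{equation}
[k_1,k_2,k_3]=x_1^{\hat k_1}x_2^{\hat k_2}x_3^{\hat k_3}, \qquad
x_1=\br{z_2z_3},\quad x_2=\br{z_3z_1},\quad x_3=\br{z_1z_2}.
\end{equation}
Here $k_a-s_a$ and $\hat k_a=k_b+k_c-k_a$ are non-negative integers, and $(a,b,c)$ is any permutation of $(1,2,3)$. We call $k_1+k_2+k_3$ the level. Our candidate $v$ is $[s_1,s_2,s_3]$ for $s_1\le s_2+s_3$ and $[s_1,s_2,s_1-s_2]$ otherwise. With $\hat s_a=s_b+s_c-s_a$, the two cases are
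\begin{align}
{\cal L}_1 &= gE\, W_1^{\alpha(\hat s_3)\beta(\hat s_2)}W_2^{\gamma(\hat s_1)}{}_{\alpha(\hat s_3)}W_{3,\beta(\hat s_2)\gamma(\hat s_1)}, & s_1&\le s_2+s_3, \label{v1}\\
{\cal L}_1 &= gE\, W_{1,\alpha(2s_2)\beta(2s_1-2s_2)}W_2^{\alpha(2s_2)}W_3^{\beta(2s_1-2s_2)}, & s_1&> s_2+s_3 . \label{v2}
\end{align}
The last factor in (\ref{v2}) contains $s_1-s_2-s_3$ derivatives of $W_3^{\alpha(2s_3)}$.

\noindent
{\bf Reduction to $v$.} By (\ref{P}), $P$ acts as multiplication by $\sum_a\br{uz_a}^2$ plus terms of lower level, whose coefficients are polynomials in $M_a$ and $\lambda$. We write $\simeq$ for equality modulo divergences and such terms. Up to a factor, the leading part of the divergence of the vector $z_bz_c$ times a monomial is $x_bx_c$ times that monomial. For the vector $z_az_a$ it is $x_b^2+x_c^2$ times the monomial. The vector must itself belong to the module, so we get two rules:
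\begin{itemize}
\item[(I)] if $k_a>s_a$ and $\hat k_b,\hat k_c\ge1$, then $[k_a,k_b,k_c]\simeq0$;
\item[(II)] if $k_b>s_b$ and $\hat k_c\ge2$, then $[k_a,k_b,k_c]\simeq-[k_a,k_b-1,k_c+1]$.
\end{itemize}
If all $\hat k_a\ge1$, rule (I) removes the monomial unless it is $[s_1,s_2,s_3]=v$.

Otherwise $k_a=k_b+k_c$ for some $a$, so that $\hat k_b=2k_c$ and $\hat k_c=2k_b$. By (II), all such monomials with a given $k_a$ agree up to sign. If $k_a=s_a$, then $s_a\ge s_b+s_c$ and we obtain $\pm v$. If $k_a>s_a$ and $k_b,k_c>0$, rule (I) applies.

There remains the case $k_c=0$, $k_a=k_b$. We may assume both $k_a>s_a$ and $k_b>s_b$, since otherwise the previous paragraph gives $\pm v$. If $k_b>1$, rule (II) leads to $[k_a,k_b-1,1]$, which is removed by (I). If $k_b=1$, all three spins vanish and (II) gives $x_1^2\simeq-x_2^2\simeq x_3^2\simeq-x_1^2$, so these monomials are removed too.

By induction on the level, every Lorentz scalar $X$ with polynomial coefficients satisfies
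\begin{equation}
X = c_X(M_1,M_2,M_3,\lambda)\,v+\text{divergence}, \label{red}
\end{equation}
where $c_X$ and the vector under the divergence are polynomial in the parameters.

\noindent
{\bf Non-triviality.} Let $\lambda\ne0$ and $M_a=(s_a+1+2N_a)\lambda$ with integers $N_a\ge0$. Then $A_a$ has the finite-dimensional quotient $F(2s_a+2N_a,2N_a)$, see Appendix B. Suppose that both triples $N_a$ and $s_a+N_a$ satisfy the triangular inequalities. Then the product of the three quotients has a non-zero $sl(2)\oplus sl(2)$ invariant functional. It vanishes on divergences and on all non-scalar Lorentz components. By (\ref{red}) it cannot vanish on $v$, so $v$ is non-trivial at these parameter values.

The allowed $N_a$ include all lattice points of a translated open cone, and $\lambda\neq0$ is arbitrary. Hence a polynomial in $M_a,\lambda$ that vanishes at all these values is zero. Now let $X$ be the divergence of any basis vector. At these values $c_X$ must vanish, so $c_X=0$ identically. Thus $X\mapsto c_X$ is a well defined functional that vanishes on all divergences and equals 1 on $v$. This remains so at every value of the parameters.

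\medskip\noindent
{\bf Result 1.} {\it For all spins and all $M_a$, $\lambda$, the space $H^3(A_1\otimes A_2\otimes A_3)$ is one-dimensional. In particular, three massive fields have exactly one cubic vertex, given by (\ref{v1}) or (\ref{v2}).}
\medskip

The vertices of \cite{Zin21} are built from three one-forms that equal $e_{\beta(2)}W^{\alpha(2s-2)\beta(2)}$ on-shell, up to a factor. The three frames produce $x_1x_2x_3$, so these vertices are (\ref{v1}) with all $\hat s_a\ge1$.

\subsection{Relation with the light-cone vertices}

Let $\lambda=0$ and $M_a\ne0$. Plane waves are given by (see Appendix B)
$$
w_k=M^{k-s}\br{y\zeta}^{k+s}\br{y\bar\zeta}^{k-s}, \qquad P=M\br{u\zeta}\br{u\bar\zeta}, \qquad \br{\zeta\bar\zeta}=1 .
$$
Up to non-zero constants, the amplitudes of (\ref{v1}) and (\ref{v2}) are
\begin{equation}
\br{\zeta_2\zeta_3}^{\hat s_1}\br{\zeta_3\zeta_1}^{\hat s_2}\br{\zeta_1\zeta_2}^{\hat s_3}, \qquad
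\br{\zeta_1\zeta_2}^{2s_2}\br{\zeta_1\zeta_3}^{s_1-s_2+s_3}\br{\zeta_1\bar\zeta_3}^{s_1-s_2-s_3}. \label{amp}
\end{equation}
Let us check that they do not vanish identically on the complex mass shell. Choose the $\zeta_a$ pairwise independent. The three vectors $\zeta_a\zeta_a$ then form a basis, so momentum conservation can be solved by the shifts $\bar\zeta_a\to\bar\zeta_a+t_a\zeta_a$. This settles the first amplitude. Contracting the total momentum with $\zeta_1\zeta_2$ gives
$$
2M_3\br{\zeta_2\zeta_3}\br{\zeta_1\bar\zeta_3}=(M_1-M_2-M_3)\br{\zeta_1\zeta_2},
$$
which settles the second unless $M_1=M_2+M_3$. In that case take $\br{\zeta\chi}=1$, $t\neq 0$ and
$$
(\zeta_1,\bar\zeta_1)=(-\chi,\zeta), \quad (\zeta_2,\bar\zeta_2)=(\zeta,\chi-tM_3\zeta), \quad (\zeta_3,\bar\zeta_3)=(\zeta,\chi+tM_2\zeta).
$$
Momentum is conserved and the second amplitude is again non-zero.

A light-cone cubic vertex is determined, modulo field redefinitions, by its on-shell amplitude. For any spins, Metsaev \cite{Met20} finds one vertex if $M_1\pm M_2\pm M_3\ne0$ for all choices of signs, and two vertices otherwise. In the first case his vertex must therefore be (\ref{v1}) or (\ref{v2}). In the second case Result 1 shows that exactly one combination of his two vertices has a local Lorentz covariant form, namely the one with the amplitude (\ref{amp}).

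The two counts differ because \cite{Met20} admits arbitrary rational functions of the longitudinal momenta. For three scalars, in the notation of that paper, the two vertices are $1$ and $i\mathbb P/\kappa$. The second has a pole at $\kappa=0$, which on-shell is the locus of collinear momenta.

\section{Two massive fields and one gauge field}

\subsection{Unfolded equations}

A first order deformation of the unfolded equations for the first field has the form
\begin{equation}
0=Dw_k+P(e)w_k+Tw_k ,
\end{equation}
where the one-form $Tw_k$ is bilinear in $\Omega$ and the zero-forms of the second field. Apply $D$ and use the free equations. The terms $e\,\Omega\, W_2$ cancel if and only if $T$ commutes with $P$, that is, $T\in\Hom(A_1,F\otimes A_2)$. By Lemma 1 such deformations are in one-to-one correspondence with cubic vertices.

For the gauge field of type $(1,0)$, whose components we represent by $u$, there are two solutions \cite{BSZ16}:
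\begin{equation}
Q_\pm w_k=\frac{1}{2k+1}\Big[\dd\,w_{k+1/2}\mp(k\mp s)(M\mp k\lambda)\,\mm\,w_{k-1/2}\Big]. \label{Q}
\end{equation}
They map $A(s,M)$ to $F(1,0)\otimes A(s\pm\frac12,M\pm\frac\lambda2)$, as we rederive in Appendix B. Since (\ref{P}) depends only on $\lambda^2$, the replacement $\lambda\to-\lambda$, $u\to\bar u$ gives two solutions $\bar Q_\pm$ for the type $(0,1)$.

A composition of homomorphisms is a homomorphism. So for the type $(n,\bar n)$ we take
\begin{equation}
T=Q_+^{p}Q_-^{q}\bar Q_+^{\bar p}\bar Q_-^{\bar q}, \qquad p+q=n, \quad \bar p+\bar q=\bar n, \label{T}
\end{equation}
and replace $u^{n}\bar u^{\bar n}$ by $\Omega$. The highest term of $Tw_k$ is a positive multiple of $\dd^n\bar\dd^{\bar n}w_{k+(n+\bar n)/2}$, so $T\ne0$. Put $r=p-q$ and $\bar r=\bar p-\bar q$, and recall that $A(s,M)=A(-s,-M)$. We obtain a solution whenever
\begin{equation}
\epsilon s_2-s_1=\frac{r+\bar r}{2}, \qquad \epsilon M_2-M_1=\frac{r-\bar r}{2}\lambda \label{cond}
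\end{equation}
for some $\epsilon=\pm1$, $r\in\{-n,-n+2,\dots,n\}$ and $\bar r\in\{-\bar n,-\bar n+2,\dots,\bar n\}$.

The powers of $Q_\pm$ are computed in Appendix B:
\begin{gather}
Q_\pm^pw_k=\sum_{l} c^\pm_{p,l}(k;s,M)\,\mm^l\dd^{p-l}w_{k+p/2-l}, \qquad 0\le l\le\min(p,k\mp s), \nonumber\\
c^\pm_{p,l}=(\mp1)^l\binom pl\frac{(2k+p-2l+1)\,(2k-l)!}{(2k+p-l+1)!}\prod_{i=0}^{l-1}(k\mp s-i)\big(M\mp(k-i)\lambda\big). \label{c}
\end{gather}
We set $c^\pm_{p,l}=0$ outside this range. For a massless field the deformation in components is $\sum_l f_{k,l}\,\Omega^{\alpha(l)}{}_{\beta(n-l)}W_2^{\alpha(2k-l)\beta(n-l)}$, where
\begin{equation}
f_{k,l}=\frac{l!\,(2k+n-2l)!}{(2k)!}\sum_{i=0}^{l}c^-_{q,i}(k;s_1,M_1)\;
c^+_{p,l-i}\Big(k+\frac q2-i;\,s_1-\frac q2,\,M_1-\frac{q\lambda}{2}\Big). \label{f}
\end{equation}
This solves, for all spins, the consistency problem posed in Appendices A and B of \cite{Zin21}. For $n=1,2$ it gives the coefficients listed in that paper. For example, $p=q=1$ gives $f_{k,0}=1$, $f_{k,1}=\alpha_k+\lambda/2$ and $f_{k,2}=\beta_k$.

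\subsection{Cubic vertices}

Let $\lambda\ne0$. We now show that there are no other solutions, including at the special masses where the modules are reducible. By Lemma 1 it suffices to compute $H^3(F\otimes A_1\otimes A_2)$. This reduction needs only the first field to be massive.

\noindent
{\bf Uniqueness.} Put $\sigma=(n-\bar n)/2$ and $\nu=(n+\bar n)/2+1$. Appendix B gives the exact sequence
\begin{equation}
0\to A(\nu,\sigma\lambda)\to A(\sigma,\nu\lambda)\to F(n,\bar n)\to0 . \label{seq}
\end{equation}
Tensor it with $A_1\otimes A_2$. Since $H^3$ consists of scalars modulo divergences, $H^3(F\otimes A_1\otimes A_2)$ is the cokernel of the map between the spaces $H^3$ for the first two terms. By Result 1 both of these are one-dimensional. By (\ref{red}) the map is multiplication by a polynomial ${\cal N}(M_1,M_2)$. Therefore
\begin{equation}
\dim H^3(F\otimes A_1\otimes A_2)=\begin{cases}1, & {\cal N}(M_1,M_2)=0,\\ 0, & {\cal N}(M_1,M_2)\ne0.\end{cases}
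\end{equation}

\noindent
{\bf Mass relation.} Put $\mu_a=M_a/\lambda$. The Casimir operators of the two $sl(2)$ factors take on $A_a$ the values $\frac14[(\mu_a\pm s_a)^2-1]$, see Appendix B. We use Kostant's theorem \cite{Kos75}: in the product of a module with infinitesimal character $\chi$ and a finite-dimensional module, only the characters $\chi$ shifted by weights of the latter can occur.

If ${\cal N}=0$, there is a non-zero invariant pairing of $A_1$ with $F\otimes A_2$. The Casimir values must then match:
\begin{equation}
\mu_1+s_1=\epsilon(\mu_2+s_2)-r, \qquad \mu_1-s_1=\epsilon'(\mu_2-s_2)+\bar r,
\end{equation}
with two signs $\epsilon,\epsilon'$ and with $r,\bar r$ in the ranges given above. For $\epsilon'=\epsilon$ this is (\ref{cond}), which defines finitely many lines in the plane $(M_1,M_2)$. For $\epsilon'=-\epsilon$ the two equations fix both masses, so they define finitely many points. But a polynomial in two complex variables has no isolated zeros. Hence every zero of ${\cal N}$ lies on one of the lines (\ref{cond}).

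\noindent
{\bf Lagrangian.} Two copies of the first field have the conserved current
\begin{equation}
\omega=E^{\alpha\beta}W_{\alpha\gamma(2s_1-1)}W'_\beta{}^{\gamma(2s_1-1)}, \label{omega}
\end{equation}
or $\omega=E^{\alpha\beta}(WW'_{\alpha\beta}-W_{\alpha\beta}W')$ for $s_1=0$. It is non-trivial by Appendix C. The module $A_1$ is generated by its lowest Lorentz component, so $\Hom(A_1,A_1)=\mathbb C$. Thus Lemma 1 sends $\omega$ to a non-zero multiple of the identity. By naturality, the current corresponding to $T$ is obtained by substituting $TW$ for $W'$:
\begin{equation}
{\cal L}_1=gE^{\alpha\beta}\,W_{1,\alpha\gamma(2s_1-1)}\,(TW)_\beta{}^{\gamma(2s_1-1)}, \label{vertex}
\end{equation}
and likewise for $s_1=0$. Here $(TW)^{\alpha(2s_1)}$ is the one-form $Tw_{s_1}$, bilinear in $\Omega$ and $W_2$.

\medskip\noindent
{\bf Result 2.} {\it Let $\lambda\ne0$. Two massive fields and a gauge field of type $(n,\bar n)$ have a non-trivial cubic vertex if and only if (\ref{cond}) holds. The same condition is necessary and sufficient for a non-zero deformation of the unfolded equations. Both are unique up to a factor and are given by (\ref{vertex}) and (\ref{T}).}

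\subsection{Massless fields}

For $n=2s_3-2$ and $\bar n=0$ the condition (\ref{cond}) becomes
\begin{equation}
M_1-\epsilon M_2=(s_1-\epsilon s_2)\lambda, \qquad |s_1-\epsilon s_2|<s_3 . \label{massless}
\end{equation}
For the other chirality one replaces $\lambda$ by $-\lambda$.

For $\epsilon=1$ and $s_3\le s_1+s_2$ the vertex can be written without derivatives of $W_{1,2}$ (Appendix C):
\begin{equation}
{\cal L}_1=gE^{\alpha\beta}\,\Omega^{\gamma(a)\delta(b)}\,W_{1,\alpha\gamma(a)\rho(c)}\,W_{2,\beta\delta(b)}{}^{\rho(c)}, \label{simple}
\end{equation}
$$
a=s_3+s_1-s_2-1, \qquad b=s_3+s_2-s_1-1, \qquad c=s_1+s_2-s_3 .
$$
For $c\ge1$ this is the on-shell form of the vertex of \cite{Zin21}. The vertices with $s_3\ge s_1+s_2$ lie outside the ansatz used there. So does the whole branch $\epsilon=-1$, which starts at $s_3=s_1+s_2+1$ and can connect fields of opposite helicity. Note that once the mass relation holds, a pair of massive fields couples to the entire tower of massless spins $s_3>|s_1-\epsilon s_2|$ of the appropriate statistics.

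\noindent
{\bf Flat space.} Let $\lambda=0$ and $M_{1,2}\ne0$. A massless fermion, or a spin-1 Chern--Simons field, obeys $D\Omega^{\alpha(n)}=0$. It corresponds to the module $V$ of Lorentz spin $n/2$ with $P=0$.

By (\ref{P}) the modules $A(s,M)$ are now irreducible, and two of them are isomorphic only if $(s',M')=\pm(s,M)$. So the $n+1$ operators $Q_+^pQ_-^q$ embed $\bigoplus_r A(s_2-r/2,M_2)$ in $V\otimes A_2$. This embedding is onto. Indeed, on both sides the multiplicity of spin $k$ equals the number of $r$ with $|s_2-r/2|\le k$. Hence $\Hom(A_1,V\otimes A_2)$ is one-dimensional if (\ref{massless}) holds with $\lambda=0$, and zero otherwise.

A massless boson with $s_3\ge2$ has two one-forms, with $D\Omega=0$ and $Df+K(e)\Omega=0$. Its module $F$ has a submodule $V$, spanned by $\Omega$, and a quotient $V$, spanned by $f$. The submodule gives the coupling just found, which contains $\Omega$ only. Any further coupling is $T=T_0(f)+T_1(\Omega)$ with $0\ne T_0\in\Hom(A_1,V\otimes A_2)$, so there is at most one more.

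On $F\otimes A_2$ we have $P^2=P_2^2+2P_F\cdot P_2$. Since $M_1^2=M_2^2$, the last term must annihilate the image of $T$, which means $(K_V\cdot P_2)T_0=0$. On $V\otimes A_2$ we have $K_V\cdot P_2=K\cdot P-K_2\cdot P_2$, and the Casimir $K\cdot P$ is proportional to $sM$ on $A(s,M)$. Therefore $s_1M_1=s_2M_2$, that is, $s_1=\epsilon s_2$.

In this case the second coupling exists. For $\lambda\ne0$ and $j=s_3-1$, the operators $(Q_+Q_-)^j=(P+\frac\lambda2K)^j$ and $(\bar Q_+\bar Q_-)^j=(P-\frac\lambda2K)^j$ couple the chiral fields $\Omega\pm\frac\lambda2f$. Their difference divided by $\lambda$ has the limit
\begin{equation}
T=P^j(f)+j\,KP^{j-1}(\Omega),
\end{equation}
where the argument shows what is substituted for $u^{2j}$.

\medskip\noindent
{\bf Result 3.} {\it In flat space, fields with masses $M_{1,2}\ne0$ couple to massless spin $s_3$ if and only if $M_1=\epsilon M_2$ and $|s_1-\epsilon s_2|<s_3$. There are two vertices if $s_1=\epsilon s_2$ and $s_3\ge2$, and one vertex otherwise. They are given by (\ref{vertex}).}
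\medskip

For $s_3=2$ this reproduces the three solutions found in \cite{Zin22}.

\subsection{Partially massless fields}

For a topological gauge field of depth $t$ and given $s_1,s_2,\epsilon$, the condition (\ref{cond}) allows up to $t+1$ values of $\epsilon M_2-M_1$, spaced by $2\lambda$. In $dS_3$ with real $M_{1,2}$ it forces $r=\bar r$, so that $M_1=\epsilon M_2$ and $|s_1-\epsilon s_2|\le t$.

Now let the first two fields have arbitrary masses, possibly exceptional. Lemma 1 no longer applies, but the currents built from $W_1$ and $W_2$ can still be counted. Fix $M_2$ and $\lambda\ne0$, and consider forms with coefficients in $R=\mathbb C[M_1]$. We denote their cohomology by $H^p_R$. By Section 4.2, $H^3_R=R/({\cal N})$. The zeros of ${\cal N}$ are exactly the lines (\ref{cond}), since it vanishes at their non-exceptional points.

Let $J$ be a closed two-form over $R$. For all but finitely many $M_1$ it is exact, and by Lemma 2 of Appendix C its potential can be chosen of bounded level. This is a finite linear system, so $h(M_1)J=DY$ for some polynomial $h\ne0$ and some $Y$ over $R$. At a root $M_*$ of $h$ the form $Y$ is closed, hence exact by Lemma 2. Subtracting this exact form from $Y$, we can cancel the factor $M_1-M_*$. Repeating this we find $H^2_R=0$.

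The long exact sequence for multiplication by $M_1-M_*$ now identifies $H^2$ at $M_1=M_*$ with the kernel of this multiplication on $R/({\cal N})$. The kernel is one-dimensional if ${\cal N}(M_*,M_2)=0$, and zero otherwise. Thus, {\it for all masses, $H^2(F\otimes A_1\otimes A_2)$ is one-dimensional if (\ref{cond}) holds and zero otherwise.}

In particular, take two bosons of maximal depth, $M_1=M_2=0$, and a gauge field of depth $t$. A non-trivial current of this kind exists if and only if
\begin{equation}
|s_1-s_2|\le t, \qquad s_1-s_2\equiv t \pmod 2 .
\end{equation}
For $t=0$ this is the condition $s_1=s_2$ of \cite{Zin21}, now with no restriction on $s_3$.

\section{One massive field and two gauge fields}

Write the vertex as $\Omega_1J$, where $J$ is bilinear in $\Omega_2$ and the massive field. On-shell, the derivatives of $\Omega_2$ are the same as those of ${\cal D}\theta$ with an unconstrained zero-form $\theta$. So gauge invariance makes $J$ a closed two-form with coefficients in $F_1\otimes{\cal P}\otimes A$, where ${\cal P}$ is the module of derivatives of $\theta$. By (\ref{poin}), $J=DY$.

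Now restrict $\theta$ to be a Killing parameter. Then $J$ vanishes, so $Y$ becomes a closed one-form with coefficients in $F_1\otimes F_2\otimes A$. By Lemma 1 it equals $DZ$ for some zero-form $Z$. Extend $Z$ to unconstrained $\theta$ by the same formula. The one-form $Y-DZ$ vanishes for all Killing $\theta$, so it depends on $\theta$ only through ${\cal D}\theta=\Omega_2$ and its derivatives. Since $J=D(Y-DZ)$, the vertex is trivial.

\medskip\noindent
{\bf Result 4.} {\it For any $\lambda$, every cubic vertex for one massive field and two massless or partially massless Chern--Simons fields is trivial.}

\appendix

\section{Free Lagrangian}

For $s=0,\frac12,1$ we take the Klein--Gordon, Dirac and self-dual vector Lagrangians. For $s\ge\frac32$ we take the one-helicity Lagrangians of \cite{BSZ12,BSZ14}, as given in Sections 4.1 and 4.2 of \cite{Zin21} before the maximal gauge fixing. They contain one-forms $\Omega^{\alpha(2k)}$ with $0<k\le s-1$ and one zero-form, $B^{\alpha(2)}$ or $\phi^\alpha$.

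The one-form $\Omega^{\alpha(2k)}$ has Lorentz components of spins $k+1$, $k$ and (for $k\ge1$) $k-1$. For non-exceptional $M$ all gauge parameters are fixed algebraically by setting to zero the zero-form and, for $k\le s-2$, the spin $k+1$ component of $\Omega^{\alpha(2k)}$. The equations of the removed components follow from the remaining ones by the Noether identities. In this gauge the one-form equations are
$$
D\Omega^{\alpha(2k)}+a'_k\,e_{\beta(2)}\Omega^{\alpha(2k)\beta(2)}+\frac{sM}{2k(k+1)}e^\alpha{}_\beta\Omega^{\alpha(2k-1)\beta}+a''_k\,e^{\alpha(2)}\Omega^{\alpha(2k-2)}=0 .
$$
Here $a'_k\ne0$ for $k\le s-2$, because $a'_k{}^2\propto M^2-(k+1)^2\lambda^2$, and the last term is absent for the lowest $k$.

The zero-form equation removes the spin $k$ component of the lowest one-form. For bosons the scalar part of the $k=1$ equation then removes the scalar component, since $M\ne0$. Once the one-forms up to $\Omega^{\alpha(2k)}$ vanish, the equation $e_{\beta(2)}\Omega^{\alpha(2k)\beta(2)}=0$ removes the two lower components of the next one. In the end only $\Omega^{\alpha(2s-2)}=e_{\beta(2)}W^{\alpha(2s-2)\beta(2)}$ survives. Its equation fixes the curl and the divergence of $W^{\alpha(2s)}$, and so is equivalent to (\ref{unf}) at $k=s$. The rest of (\ref{unf}) is its prolongation.

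Finally, all fields obey a wave equation on-shell. No non-zero differential operator applied to an arbitrary function can do so, as one sees from the leading symbol. So there are no residual gauge symmetries and no Noether identities.

\section{Homogeneous functions}

Let $\lambda\neq0$, $\mu=M/\lambda$ and $\rho=\br{\zeta\bar\zeta}$. The functions
\begin{equation}
\phi_k=\br{y\zeta}^{k+s}\br{y\bar\zeta}^{k-s}\rho^{\mu-1-k}, \qquad
w_k=\phi_k\prod_{i=s+1}^{k}(M-i\lambda) \label{real}
\end{equation}
are homogeneous of degree $\mu+s-1$ in $\zeta$ and $\mu-s-1$ in $\bar\zeta$. The two $sl(2)$ factors act by $L=\br{u\zeta}\,u\cdot\partial_\zeta$ and $\bar L=\br{u\bar\zeta}\,u\cdot\partial_{\bar\zeta}$. Their Casimir operators are therefore $\frac14[(\mu\pm s)^2-1]$. We put
$$
K=L+\bar L, \qquad P=\frac\lambda2(L-\bar L), \qquad Q_+=\br{u\zeta}, \qquad Q_-=\lambda\,u\cdot\partial_\zeta .
$$
The operators $Q_\pm$ are spinors of the first $sl(2)$ and scalars of the second. So they define homomorphisms into the product with $F(1,0)$.

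Let $\phi^\pm$ denote the functions (\ref{real}) with parameters $s\pm\frac12$, $\mu\pm\frac12$. The identity $\br{y\zeta}\br{u\bar\zeta}-\br{u\zeta}\br{y\bar\zeta}=\mm\rho$ gives
\begin{align*}
(2k+1)\br{u\zeta}\phi_k&=\dd\,\phi^+_{k+1/2}-(k-s)\,\mm\,\phi^+_{k-1/2},\\
(2k+1)\br{u\bar\zeta}\rho^{-1}\phi_k&=\dd\,\phi^-_{k+1/2}+(k+s)\,\mm\,\phi^-_{k-1/2}.
\end{align*}
We also have
$$
u\cdot\partial_\zeta\,\phi_k=(k+s)\,\mm\,\phi^-_{k-1/2}+(\mu-1-k)\br{u\bar\zeta}\rho^{-1}\phi_k .
$$
In the normalization $w_k$ these relations give (\ref{Q}). Applying (\ref{Q}) twice, we find that $Q_+Q_-=\lambda L=P+\frac\lambda2K$, with $P$ given exactly by (\ref{P}).

Thus (\ref{real}) defines a homomorphism from $A(s,M)$ to homogeneous functions, which is injective for generic $\mu$. The commutation relations, the Casimir values (multiplied by $\lambda^2$) and the intertwining property of (\ref{Q}) are polynomial identities in $M$ and $\lambda$. They therefore hold for all values. At $\lambda=0$ and $\rho=1$ the same relations give $Q_+=\br{u\zeta}$ and $Q_-=M\br{u\bar\zeta}$, and hence the plane waves of Section 3.2.

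\noindent
{\bf Finite-dimensional quotients.} Let $\mu-|s|$ be a positive integer. The functions (\ref{real}) with $k\ge\mu$ vanish. The remaining ones span the polynomials of bidegree $(\mu+s-1,\mu-s-1)$, which form $F(\mu+s-1,\mu-s-1)$. The kernel is spanned by the $w_k\in A(s,M)$ with $k\ge\mu$. It is isomorphic to $A(\mu,s\lambda)$, because the coefficients in (\ref{P}) are symmetric under $s\leftrightarrow\mu$. This proves (\ref{seq}).

\noindent
{\bf Powers of $Q_\pm$.} The first term of (\ref{Q}) leaves $k\mp s$ and $M\mp k\lambda$ unchanged. The second lowers $k\mp s$ by one and shifts $M\mp k\lambda$ by $\pm\lambda$. So every term of $Q_\pm^p$ that uses the second term $l$ times has the same numerator, namely the sign and the product in (\ref{c}). The sum $S_{p,l}(N)$ of the reciprocal denominators, with $N=2k+1$, obeys
$$
N S_{p,l}(N)=S_{p-1,l}(N+1)+S_{p-1,l-1}(N-1), \qquad S_{0,0}=1 .
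$$
Using $l\binom{p-1}{l}=(p-l)\binom{p-1}{l-1}$, one checks that the solution is
$$
S_{p,l}(N)=\binom pl\frac{(N+p-2l)(N-l-1)!}{(N+p-l)!}.
$$
This proves (\ref{c}). Formula (\ref{f}) follows by composing $Q_-^q$ with $Q_+^p$ and restoring the indices.

\section{Currents without derivatives}

We use the variables $z_1,z_2$ of Section 3.1 and represent a Killing parameter of type $(n,0)$ by $\br{yz_3}^n$. The current in (\ref{simple}) is dual to the vector $z_1^{(\alpha}z_2^{\beta)}G$, where $G=x_1^bx_2^ax_3^c$. On it
$$
P=\pi+\frac{M_1K_1}{2(s_1+1)}+\frac{M_2K_2}{2(s_2+1)}+\frac\lambda2K_3,
$$
where $\pi=\br{uz_1}^2+\br{uz_2}^2$ and $K_a=\br{uz_a}\,u\cdot\partial_{z_a}$. The contraction of $\pi$ with this vector is zero. In a common normalization, $K_1$ and $K_2$ give $-2(s_1+1)x_3G$ and $2(s_2+1)x_3G$. The sum $K_1+K_2+K_3$ gives zero by Lorentz covariance. The divergence is therefore
$$
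[M_2-M_1+(s_1-s_2)\lambda]\,x_3G ,
$$
in agreement with \cite{Zin21}. The case $n=0$ shows that (\ref{omega}) is conserved. Conservation of the scalar current follows from the Klein--Gordon equation.

For forms with coefficients in $F\otimes A_1\otimes A_2$, with arbitrary masses, let the level be the highest value of $k_1+k_2$ that occurs.

\medskip\noindent
{\bf Lemma 2.} {\it If $Y$ is a one-form and $DY$ has level at most $\ell$, then $Y$ has level less than $\ell$ up to an exact form. In particular, closed one-forms are exact.}
\medskip

Suppose that $Y$ has level at least $\ell$. Its leading part $Y_0$ then obeys $\pi\wedge Y_0=0$. The components of $\pi$ have no common factor, so $Y_0=\pi Z$ with a Lorentz invariant polynomial $Z$. The part of $Y_0$ of lowest degree in $z_1$ is the corresponding part of $Z$ multiplied by $z_2z_2$. Hence all terms of $Z$ have degree at least $2s_1$ in $z_1$, and similarly for $z_2$. They also have the right parity in each variable, because $\pi$ is even. So $Z$ belongs to the module, and adding $DZ$ to $Y$ lowers its level. Induction proves the lemma.

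The currents (\ref{omega}) and (\ref{simple}) have the lowest possible level, so they are not exact. A potential for the scalar current $\omega$ could be taken of level zero, but there is no vector at that level. So this current is not exact either.

\begin{thebibliography}{99}

\bibitem{Mkr17} K.~Mkrtchyan, {\it Cubic interactions of massless bosonic fields in three dimensions}, Phys. Rev. Lett. 120 (2018) 221601, arXiv:1712.10003.

\bibitem{KM18} P.~Kessel, K.~Mkrtchyan, {\it Cubic interactions of massless bosonic fields in three dimensions II: Parity-odd and Chern-Simons vertices}, Phys. Rev. D97 (2018) 106021, arXiv:1803.02737.

\bibitem{KPM26} F.~King, T.~Pomfret, K.~Mkrtchyan, {\it Metric-like cubic vertices for massless bosonic higher-spin fields in $AdS_3$}, arXiv:2606.29625.

\bibitem{GMS20} M.~Grigoriev, K.~Mkrtchyan, E.~Skvortsov, {\it On matter-free higher spin gravities in 3d: (partially)-massless fields and general structure}, arXiv:2005.05931.

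\bibitem{Zin21} Yu.~M.~Zinoviev, {\it On higher spin cubic interactions in $d=3$}, JHEP 11 (2021) 022, arXiv:2109.08480.

\bibitem{Met20} R.~R.~Metsaev, {\it Cubic interactions of arbitrary spin fields in 3d flat space}, J. Phys. A53 (2020) 445401, arXiv:2005.12224.

\bibitem{STT20} E.~Skvortsov, T.~Tran, M.~Tsulaia, {\it A stringy theory in three dimensions and massive higher spins}, arXiv:2006.05809.

\bibitem{PV98} S.~Prokushkin, M.~Vasiliev, {\it Higher-spin gauge interactions for massive matter fields in 3D AdS space-time}, Nucl. Phys. B545 (1999) 385, arXiv:hep-th/9806236.

\bibitem{SSS24} A.~Sharapov, E.~Skvortsov, A.~Sukhanov, {\it Matter-coupled higher spin gravities in 3d: no- and yes-go results}, arXiv:2409.12830.

\bibitem{Zin22} Yu.~M.~Zinoviev, {\it Massless spin 2 interacting with massive higher spins in $d=3$}, arXiv:2211.09405.

\bibitem{BPSS14} N.~Boulanger, D.~Ponomarev, E.~Sezgin, P.~Sundell, {\it New unfolded higher spin systems in $AdS_3$}, arXiv:1412.8209.

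\bibitem{KR18} P.~Kessel, J.~Raeymaekers, {\it Simple unfolded equations for massive higher spins in $AdS_3$}, arXiv:1805.07279.

\bibitem{GGV} I.~M.~Gel'fand, M.~I.~Graev, N.~Ya.~Vilenkin, {\it Generalized functions}, vol.~5, Academic Press, 1966.

\bibitem{BSZ16} I.~L.~Buchbinder, T.~V.~Snegirev, Yu.~M.~Zinoviev, {\it Unfolded equations for massive higher spin supermultiplets in $AdS_3$}, arXiv:1606.02475.

\bibitem{KKS17} D.~Karateev, P.~Kravchuk, D.~Simmons-Duffin, {\it Weight shifting operators and conformal blocks}, arXiv:1706.07813.

\bibitem{CH18} M.~S.~Costa, T.~Hansen, {\it AdS weight shifting operators}, arXiv:1805.01492.

\bibitem{JLT12} E.~Joung, L.~Lopez, M.~Taronna, {\it On the cubic interactions of massive and partially-massless higher spins in (A)dS}, arXiv:1203.6578.

\bibitem{Oks73} A.~I.~Oksak, {\it Trilinear Lorentz invariant forms}, Commun. Math. Phys. 29 (1973) 189.

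\bibitem{Lok01} H.~Y.~Loke, {\it Trilinear forms of $gl_2$}, Pacific J. Math. 197 (2001) 119.

\bibitem{BSZ17} I.~L.~Buchbinder, T.~V.~Snegirev, Yu.~M.~Zinoviev, {\it Supersymmetric higher spin models in three dimensional spaces}, arXiv:1711.11450.

\bibitem{Zin15} Yu.~M.~Zinoviev, {\it Massive higher spins in $d=3$ unfolded}, arXiv:1509.00968.

\bibitem{BSZ12} I.~L.~Buchbinder, T.~V.~Snegirev, Yu.~M.~Zinoviev, {\it Gauge invariant Lagrangian formulation of massive higher spin fields in $(A)dS_3$ space}, arXiv:1207.1215.

\bibitem{BSZ14} I.~L.~Buchbinder, T.~V.~Snegirev, Yu.~M.~Zinoviev, {\it Frame-like gauge invariant Lagrangian formulation of massive fermionic higher spin fields in $AdS_3$ space}, arXiv:1407.3918.

\bibitem{KhZ22} M.~V.~Khabarov, Yu.~M.~Zinoviev, {\it On massive higher spins in $d=3$}, JHEP 04 (2022) 055, arXiv:2201.09491.

\bibitem{BBH00} G.~Barnich, F.~Brandt, M.~Henneaux, {\it Local BRST cohomology in gauge theories}, Phys. Rept. 338 (2000) 439, arXiv:hep-th/0002245.

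\bibitem{Kos75} B.~Kostant, {\it On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. 20 (1975) 257.

\end{thebibliography}

\end{document}
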